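\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\title{\bf Isolated singularities of the scale invariant\\ Chipot--Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We classify isolated singularities of positive solutions of $-\Delta u+m|\nabla u|^{2p/(p+1)}=u^p$ without assuming symmetry or any bound. In the plane the classification is complete for every $p>1$ and every $m>0$ outside an explicit bounded interval. For large $m$ a strongly singular solution has a unique limit profile, which is radial, or $k$-fold symmetric, or infinite along a line. The proof uses a monotonicity formula, although the equation has no known variational structure. In every dimension and for every $p>1$ we obtain, for large $m$, a sharp gradient estimate, the convexity of $u^{1-p}$ for entire solutions and blow-up limits, and isolated singularities that violate the estimate $u\le C|x|^{-2/(p-1)}$.}

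\tableofcontents

\section{Introduction}

This article concerns the positive $C^2$ solutions of
\begin{equation}\label{E}
-\Delta u+m|\nabla u|^q-u^p=0,\qquad q=\frac{2p}{p+1},
\end{equation}
in a punctured ball of $\R^N$, where $N\ge2$, $p>1$ and $m>0$. With a general exponent $q$, the equation goes back to Chipot and Weissler \cite{CW}. The value in \eqref{E} is the one that makes it invariant under $u\mapsto\ell^\alpha u(\ell\,\cdot)$, where
$$\alpha=\frac2{p-1}.$$

For $m=0$, the theory of isolated singularities \cite{Li,GS,CGS,BV1} relies on an energy or on the Kelvin transform. For $m>0$, Bidaut-V\'eron and V\'eron \cite{BV2} classified them when $q<\frac{2p}{p+1}$ and $p<\frac{N+2}{N-2}$, and when $q>p$. In these ranges one of the nonlinear terms is a perturbation. In \eqref{E} all three terms have the same size, and they describe this case as apparently out of reach for nonradial solutions \cite[\S5.1.1, Remark 3]{BV2}. Its radial solutions are studied in \cite{BGV2}. Nonradial separable solutions are obtained by bifurcation in \cite{BGV1}, which also contains the following estimate.

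\medskip\noindent{\bf Theorem A} {\it If $N\ge3$, $1<p<\frac{N+2}{N-2}$ and $m$ is small enough, every positive solution of \eqref{E} in a punctured ball satisfies $u(x)\le C|x|^{-\alpha}$ near $0$.}\medskip

Our statements involve the constants
\begin{equation}\label{mu}
\mu^*(N)=(p+1)\Big(\frac{N-(N-2)p}{2p}\Big)^{\frac p{p+1}},\qquad
\hat m=\frac{(p+1)^2}{p-1}\Big(\frac{2(p-1)}{(p+1)(p+3)}\Big)^{\frac1{p+1}}.
\end{equation}
The function $X|x|^{-\alpha}$ solves \eqref{E} if and only if $X^{p-1}-m\alpha^qX^{q-1}+\alpha(\alpha+2-N)=0$. Suppose that $p<\frac N{N-2}$, which is no restriction if $N\le2$. Then there are positive roots exactly when $m\ge\mu^*(N)$, and we denote them by $X_1\le X_2$. The larger root for $N=1$ is denoted by $Y$. One has $\mu^*(2)<\mu^*(1)<\hat m$. In the plane, $r^{-\alpha}\omega(\theta)$ is a solution if and only if
\begin{equation}\label{S}
-\omega''-\alpha^2\omega+m(\alpha^2\omega^2+\omega'^2)^{q/2}-\omega^p=0 .
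\end{equation}
We call $u$ {\it regular} if it extends to a classical solution across $0$. We call it {\it weakly singular} if $u/\Gamma$ has a finite positive limit at $0$, where $\Gamma$ is the fundamental solution of $-\Delta$. The main result is the following.

\begin{theorem}\label{T1}
Let $N=2$, $p>1$ and $m\ge\hat m$. Every positive solution $u$ of \eqref{E} in a punctured disc has exactly one of the following behaviours as $r=|x|\to0$.

\noindent(i) $u$ is regular.

\noindent(ii) $u$ is weakly singular.

\noindent(iii) $r^\alpha u$ converges uniformly to $X_1$ or to $X_2$.

\noindent(iv) $r^\alpha u(r,\cdot)$ converges in $C^2(S^1)$ to a positive solution $\omega$ of \eqref{S} with least period $2\pi/k$, for an integer $k\ge3$.

\noindent(v) For some $\theta_0$, $r^\alpha u(r,\theta)\to Y|\cos(\theta-\theta_0)|^{-\alpha}$, locally uniformly where the cosine does not vanish.

\noindent Up to rotations there are finitely many profiles in (iv). Every integer $k\ge3$ with $k^2<\frac{p-1}{p+1}(pX_2^{p-1}-\alpha^2)$ occurs.
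\end{theorem}

For small $m$ the answer is simpler, and it holds in every dimension.

\begin{theorem}\label{T2}
Let $1<p<\frac N{N-2}$ and $0<m\le\mu^*(N)$. A positive solution of \eqref{E} in a punctured ball is regular or weakly singular, or else $m=\mu^*(N)$ and $|x|^\alpha u\to X_1$.
\end{theorem}

The next three theorems put no restriction on $N$ or $p$. In particular $p$ may exceed the Sobolev exponent.

\begin{theorem}\label{T3}
Let $m>\mu^*(1)$ and $\Lambda>\alpha Y^{-1/\alpha}$. There is $C=C(N,p,m,\Lambda)$ such that every positive solution of \eqref{E} in a domain $D$ satisfies
$$|\nabla u|\le\Lambda u^{\frac{p+1}2}+\frac{Cu}{\operatorname{dist}(x,\partial D)} .$$
This is false for $\Lambda<\alpha Y^{-1/\alpha}$. If $m\ge\hat m$ and $D=\R^N$, then $u^{1-p}$ is convex.
\end{theorem}

\begin{theorem}\label{T4}
There is $m_0=m_0(N,p)\ge\hat m$, equal to $\hat m$ if $N=2$, such that for $m\ge m_0$ a positive solution of \eqref{E} in a punctured ball satisfies one of the following.

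\noindent(i) $u$ is regular.

\noindent(ii) $p<\frac N{N-2}$, and either $u$ is weakly singular or $|x|^\alpha u\to X_1$.

\noindent(iii) $u\to\infty$ at $0$, $\limsup_{x\to0}|\nabla u^{-1/\alpha}|\le Y^{-1/\alpha}$, and every subsequential limit of $r^{-2}u^{1-p}(r\,\cdot)$ as $r\to0$ is convex.
\end{theorem}

Case (v) of Theorem \ref{T1} does occur. Thus the estimate of Theorem A fails for large $m$, even with a constant depending on $u$.

\begin{theorem}\label{T5}
If $m\ge\hat m$, there is a positive solution of \eqref{E} in $B_1\setminus\{0\}$ such that $r^\alpha u(rx)\to Y|x_N|^{-\alpha}$ for $x_N\neq0$ as $r\to0$. In particular $|x|^\alpha u$ is unbounded.
\end{theorem}

These results do not settle \eqref{E} for all parameters. In the plane the interval $\mu^*(2)<m<\hat m$ remains open; for $p=3$ it is approximately $(1.75,5.11)$. For $N\ge3$ we do not prove convergence in Theorem \ref{T4}(iii), and we do not treat $m<m_0$ outside the range of Theorem \ref{T2}.

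The function $w=u^{-1/\alpha}$ solves $w\Delta w=H(|\nabla w|)$, and we treat its zeros as free boundary points. De Silva and Savin \cite{DS} studied one-phase problems of this form. Our Lemma \ref{flat} is a two-sided version of their improvement of flatness. When $H$ is a suitable affine function of $|\nabla w|^2$, one obtains the variational Alt--Phillips problem \cite{AP}. There blow-up limits are homogeneous by a formula of Weiss type \cite{We}, and their uniqueness is studied in \cite{CT,CKL}. The main new tool here is Theorem \ref{mono}, a planar monotonicity formula that comes from a hodograph transformation and needs no energy. Three other ideas are adapted from earlier work: gradient comparison as in Kr\"oger \cite{Kr}, Caffarelli's proof of convexity in the obstacle problem \cite{Ca}, and the reflection argument of Chen, Matano and V\'eron \cite{CMV}.

\section{Estimates on solutions}

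\subsection{Change of unknown}

Set $n=N-1$, $\kappa=m\alpha^{q-1}$, $w=u^{-1/\alpha}$, $v=w^2/2$ and $s=|\nabla w|$. Equation \eqref{E} becomes
\begin{equation}\label{W}
w\Delta w=H(s):=\alpha^{-1}+(\alpha+1)s^2-\kappa s^q,\quad\text{or}\quad \Delta v=G(s):=H(s)+s^2 .
\end{equation}
It is invariant under $w\mapsto w_r=r^{-1}w(r\,\cdot)$. Put $K=H/s^2$ and $y=\log s$. A dot denotes $d/dy$.

The function $K$ decreases from $+\infty$ to its minimum and then increases to $\alpha+1$. The minimum decreases with $m$, and it equals $j-1$ when $m=\mu^*(j)$. Note that $\alpha+1>n$ means $p<\frac N{N-2}$. In that case, for $m\ge\mu^*(N)$, the roots of $K=n$ are $s_i=X_i^{-1/\alpha}$, with $s_2\le s_1$. If $m>\mu^*(1)$, then $H$ has two simple zeros $a=Y^{-1/\alpha}<a^*$, and $H'<0$ on $(0,a]$.

The function $G''$ is increasing and vanishes at the point $\hat s$ where $\kappa\hat s^{q-2}=2(\alpha+1)^2$. We have $H(\hat s)=\alpha^{-1}-(\alpha+1)(2\alpha+1)\hat s^2$, and this is nonpositive exactly when $m\ge\hat m$. Hence
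\begin{equation}\label{conc}
m\ge\hat m\ \Longrightarrow\ G''\le0,\ \ G'<0,\ \ G\ge a^2\ \text{ on }(0,a],\qquad b:=-H'(a)/a>2 .
\end{equation}

We use the following standard facts \cite{GT}. Positive solutions of \eqref{W} are $C^3$, and analytic where $s\ne0$. A limit of equi-Lipschitz solutions solves \eqref{W} where it is positive, and the convergence is locally $C^3$ there. The difference of two positive solutions satisfies a linear equation with locally bounded coefficients, so strong comparison and unique continuation hold.

We also need a comparison principle. Let $\tilde G$ be Lipschitz and nonincreasing, and let $v_1,v_2>0$ solve $\Delta v=\tilde G(|\nabla v|/\sqrt{2v})$. Then $z=v_1-v_2$ satisfies
\begin{equation}\label{CP}
\Delta z=\mathbf b\cdot\nabla z+cz,\qquad c\ge0,
\end{equation}
with locally bounded coefficients.

\subsection{Gradient estimates}

Where $s>0$, let $\ell=\log w$, $\zeta=|\nabla\ell|$, $\nu=\nabla w/s$ and $t=\zeta^{-1}\partial_\nu y$. Since $D^2w\,\nu=s\nabla y$,
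$$|D^2w|^2\ge s^2\big(2|\nabla y|^2-t^2\zeta^2\big)+\tfrac1n s^2\zeta^2(K-t)^2 .$$
Bochner's formula $s^2(\Delta y+2|\nabla y|^2)=|D^2w|^2+\nabla w\cdot\nabla\Delta w$ and \eqref{W} then give
\begin{equation}\label{Bo}
\Delta\ell=(K-1)\zeta^2,\qquad \Delta y\ge\zeta^2Q(t),\quad Q(t)=-t^2+\tfrac1n(K-t)^2+(\dot K+2K)t-K .
\end{equation}
As $Q(0)=K(K-n)/n$, {\it the function $s$ has no local maximum at which $K<0$.}

Call $T\in C^1([y_*,\infty))$ {\it admissible} if $T(y_*)=0$, $T>0$ on $(y_*,\infty)$, $T=1$ for large $y$, and, for some $c>0$,
\begin{equation}\label{adm}
\mathcal R:=\eta(\eta+T-1)+T\dot\eta\ge c\,(1+|K|+|\dot K|),\qquad\text{where }\eta=\frac{K-T}n .
\end{equation}
Define $\Theta$ by $\dot\Theta=1/T$ and $\Theta(y_*+1)=y_*+1$. It tends to $-\infty$ at $y_*$.

\begin{lemma}\label{bar}
Let $T$ be admissible, let $w$ be a positive solution in $D$, and let $d=\operatorname{dist}(x,\partial D)$. In $\{y>y_*\}$ the function $\Theta(y)-\ell$ has no local maximum, and $e^{\Theta(y)}\le Cw/d$. The constant $C$ depends only on $N$, $c$, $\sup(T+|\dot T|)$ and $\sup(\Theta-y)$.
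\end{lemma}

\begin{proof}
A direct computation gives $Q(T)-T(K-1)-T\dot T=n\mathcal R$. By scaling we may assume $\overline B_1\subset D$ and estimate $y(0)$. Let $\rho=1-|x|^2$. At a maximum of $Z=\Theta(y)-\ell+\log\rho$ we have $\nabla y=T\nabla(\ell-\log\rho)$ and
$$\Delta y\le T(K-1)\zeta^2+T\dot T\,|\nabla(\ell-\log\rho)|^2+C\rho^{-2}.$$
If $\eps=(\rho\zeta)^{-1}\le1$, then $|t-T|\le C\eps$, and \eqref{Bo} yields $n\mathcal R\le C\eps(1+|K|+|\dot K|)$. So $\rho\zeta\le C$ at the maximum. Therefore $Z\le\sup(\Theta-y)+\log C$, which is the estimate. Without the factor $\rho$, the same computation gives $\mathcal R\le0$ at a local maximum, and this is impossible.
\end{proof}

Admissible functions are constructed in Lemma \ref{app}. They give the following bounds.

\begin{corollary}\label{grad}
(a) If $p<\frac N{N-2}$ or $m>\mu^*(1)$, then $s\le C(1+w/d)$.

\noindent(b) If $m>\mu^*(1)$ and $\bar s>a$, then $s\le\bar s+C_{\bar s}\,w/d$.

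\noindent(c) For $m$ large, $s\le C_0(a+w/d)$, where $C_0$ depends only on $N$ and $p$.
\end{corollary}

\subsection{Convexity. Proof of Theorem \ref{T3}}

\begin{lemma}\label{cvx}
Let $m\ge\hat m$. Let $w\ge0$ be $a$-Lipschitz in $\R^N$ and solve \eqref{W} in $\{w>0\}$. Then $v=w^2/2$ is convex.
\end{lemma}

\begin{proof}
By interior estimates, $D^2v=wD^2w+\nabla w\otimes\nabla w$ is bounded in $\{w>0\}$, uniformly over all such $w$. Let $-\lambda$ be the infimum of $v_{ee}$ over these functions, points and unit vectors $e$, and suppose $\lambda>0$. By scaling and compactness it is attained at a point $x_0$ with $w(x_0)=1$. There $D^2v\,e=-\lambda e$ and $\nabla v_{ee}=0$. Hence
$$\nabla w_e=-\lambda e-w_e\nabla w,\qquad \nabla w\cdot\nabla w_{ee}=s^2(\lambda+w_e^2)+2w_e^2(\lambda+s^2).$$
By \eqref{conc}, $\mathcal G(\xi)=G(|\xi|)$ is concave on $\overline B_a$. If $s(x_0)>0$, then
$$\Delta v_{ee}=D^2\mathcal G(\nabla w_e,\nabla w_e)+s^{-1}G'(s)\,\nabla w\cdot\nabla w_{ee}<0$$
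at $x_0$, which is a contradiction.

Suppose $s(x_0)=0$. Since $q<2$, the function $\mathcal G+|\xi|^2$ is concave near $0$, and $\nabla\mathcal G(0)=0$. Thus, in the sense of distributions near $x_0$,
$$\Delta v_{ee}\le-2|\nabla w_e|^2+\nabla\mathcal G\cdot\nabla w_{ee}\le-\lambda^2,$$
and again $v_{ee}$ cannot have a minimum at $x_0$. So $D^2v\ge0$ in $\{w>0\}$. Since $v\in C^1$ and $\nabla v=0$ on $\{w=0\}$, $v$ is convex on every line.
\end{proof}

\noindent{\it Proof of Theorem \ref{T3}.} The estimate is Corollary \ref{grad}(b) written for $u$. The one-dimensional solution with $w(0)=1$ and $w'(0)=0$ satisfies $\log w=\int_0^{|w'|}s\,ds/H(s)$. It is entire and $|w'|\to a$ at infinity, which proves sharpness. If $D=\R^N$, then $s\le a$, and Lemma \ref{cvx} applies to $w^2=u^{1-p}$.\qed

\section{Isolated singularities in any dimension}

Let $w$ be a positive solution in $B_1\setminus\{0\}$, and assume $p<\frac N{N-2}$ or $m>\mu^*(1)$. By Corollary \ref{grad}(a), $1+w/|x|$ satisfies a uniform Harnack inequality on dyadic annuli. If $w/|x|$ is bounded near $0$, then $w$ is Lipschitz there and $w(0)=0$. In that case we denote by $\Omega$ the set of subsequential limits of $w_r$ as $r\to0$. It is compact, connected and invariant under dilations.

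Comparing derivatives with those of $L|x|$ gives the following.
\begin{equation}\label{touch}
\begin{gathered}
\text{If $w/|x|$ has a local maximum $L>0$, then $K(L)\le n$.}\\
\text{If it has a local minimum $L>0$, then $K(L)\ge n$.}
\end{gathered}
\end{equation}
This also applies to limits of $w_r$. Put $M(r)=\max_{|x|=r}w/r$. If $p<\frac N{N-2}$, then $M$ has no large local maxima. So either $M$ is bounded near $0$, or $w/|x|\to\infty$.

\subsection{Weak singularities. Proof of Theorem \ref{T2}}

\begin{lemma}\label{weak}
If $w/|x|\to\infty$, then $u$ is regular, or $p<\frac N{N-2}$ and $u$ is weakly singular.
\end{lemma}

\begin{proof}
We have $|x|^\alpha u\to0$ and $|\nabla u|\le Cu/|x|$. So $u$ is comparable to its spherical mean $\bar u$, and $|\Delta u|=o(u/|x|^2)$. The bounded function $z=r\bar u'/\bar u$ satisfies $rz'+z(z+N-2)=o(1)$. For small $r$ it can cross a value other than $0$ and $2-N$ in one direction only. Hence $z\to-\beta$ with $\beta\in\{0,N-2\}$. Thus $u=|x|^{-\beta+o(1)}$ and $\beta\le\alpha$.

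Suppose $\beta=\alpha=N-2$. Then $P=-r^{N-1}\bar u'$ is positive and tends to $0$ at $0$. By Jensen's inequality, $-rP'\ge mP^q-CP^p>0$ for small $r$, which is absurd. So $\beta<\alpha$, and $\Delta u=O(|x|^{-\beta-2+\delta})$ for some small $\delta>0$. Subtracting the Newtonian potential gives $u=k\Gamma+O(1+|x|^{\delta-\beta})$ with $k\ge0$.

If $k>0$, then $N-2=\beta<\alpha$ and $u$ is weakly singular. If $k=0$, then $\beta=0$ and $\nabla u=O(|x|^{\delta-1})$. A bound $\nabla u=O(|x|^{-\theta})$ with $\theta<1$ and $q\theta\ne1$ improves to $O(1+|x|^{1-q\theta})$. After finitely many steps $\nabla u$ is bounded, and $u$ is regular.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}.} Here $K\ge n$, with equality only if $m=\mu^*(N)$ and $s=s_1$. If $M$ has a local maximum, then \eqref{touch}, strong comparison and unique continuation give $m=\mu^*(N)$ and $w=s_1|x|$. Otherwise $M$ is monotone near $0$ and has a limit $L$. If $L=\infty$, Lemma \ref{weak} applies.

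Next, $L>0$. Indeed, fix $c>0$ so small that $G>Nc^2$ on $[0,c]$. At a positive interior maximum of $w^2-c^2|x-x_0|^2$ we would have $s<c$, and the Laplacian would be positive. So $w\ge c|x_0|/2$ somewhere on $\partial B_{|x_0|/2}(x_0)$.

If $0<L<\infty$, each $\bar w\in\Omega$ touches $L|x|$ from below on the unit sphere. Thus $m=\mu^*(N)$, $L=s_1$, and $\bar w=s_1|x|$ by strong comparison.\qed

\subsection{Strong singularities. Proof of Theorem \ref{T4}}

\begin{lemma}\label{alt}
Let $m>\mu^*(1)$.

\noindent1. If $\liminf_{x\to0}w/|x|>a$, then either $w/|x|\to\infty$, or $p<\frac N{N-2}$ and $w/|x|\to s_1$.

\noindent2. If $w/|x|$ is bounded and $|\nabla\bar w|<a^*$ in $\{\bar w>0\}$ for all $\bar w\in\Omega$, then $\limsup_{x\to0}s\le a$.
\end{lemma}

\begin{proof}
1. Suppose the lower limit $L$ is finite. By the Harnack inequality, some limit of $w_r$ touches $L|x|$ from above, so $K(L)\ge n$. As $L>a$, this forces $\alpha+1>n$ and $L\ge s_1$. Hence $M$ is bounded. The same argument applied to $\limsup M$ gives $\limsup M\le s_1$.

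2. Suppose $s(x_j)\to S=\limsup s>a$. By Corollary \ref{grad}(b), $w(x_j)\ge c|x_j|$. So for some $\bar w\in\Omega$ the function $|\nabla\bar w|$ attains its maximum $S\in(a,a^*)$ in $\{\bar w>0\}$. Since $K(S)<0$, this contradicts \eqref{Bo}.
\end{proof}

In the plane write $\nu=(\cos\vartheta,\sin\vartheta)$, and let $\perp$ denote the rotation by $\pi/2$. The symmetry of $D^2w$ and \eqref{W} give $\partial_\nu\vartheta=\partial_{\nu^\perp}y$ and $\partial_{\nu^\perp}\vartheta=K\partial_\nu\ell-\partial_\nu y$. That is,
\begin{equation}\label{CR}
(\nabla\vartheta)^\perp=\nabla y-K\nabla\ell,\qquad\text{and so}\qquad \dv(\nabla y-K\nabla\ell)=0 .
\end{equation}

\begin{lemma}\label{kato}
Let $N=2$ and $m>\mu^*(1)$, and let $w/|x|$ be bounded. Then one of the two hypotheses of Lemma \ref{alt} holds.
\end{lemma}

\begin{proof}
Let $y^*=\log a^*$ and $F=(y-y^*)_+$. Corollary \ref{grad}(b) gives $w\ge c|x|$ on $\{y\ge y^*\}$. So the field $\mathbf V=\mathbf 1_{\{y>y^*\}}(\nabla y-K\nabla\ell)$ is $O(1/|x|)$. Let $\chi_\eps$ increase from $0$ to $1$ on $[y^*,y^*+\eps]$, with $\dot\chi_\eps\le2/\eps$. By \eqref{CR},
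$$\dv\big(\chi_\eps(y)(\nabla y-K\nabla\ell)\big)=\dot\chi_\eps\big(|\nabla y|^2-K\nabla y\cdot\nabla\ell\big)\ge-\tfrac14\dot\chi_\eps K^2\zeta^2\ge-C\eps|x|^{-2}.$$
Hence $\dv\mathbf V$ is a nonnegative measure. Testing with radial cut-off functions shows that its mass near $0$ is finite.

This mass is invariant under dilations. So for $\bar w\in\Omega$ the corresponding function $\bar F$ solves $\Delta\bar F=\dv(\bar F\mathbf c)$ in $\R^2\setminus\{0\}$, with $\mathbf c$ locally bounded. Here $\bar F=0$ near the zeros of $\bar w$. By Harnack's inequality \cite[Theorem 8.20]{GT}, either $\bar F>0$ or $\bar F\equiv0$. Write $\Omega=\Omega_+\cup\Omega_-$ accordingly.

Let $\bar w\in\Omega_-$. The set $\{\bar w>0,\ |\nabla\bar w|=a^*\}$ is closed in $\R^2\setminus\{0\}$, because $\bar w\ge c|x|$ on it. It is open by the strong maximum principle, applied to \eqref{CR} viewed as a linear equation for $y^*-y\ge0$. If it were not empty, $\bar w$ would be positive and harmonic in $\R^2\setminus\{0\}$ with $\bar w(0)=0$, which is impossible. So $|\nabla\bar w|<a^*$ in $\{\bar w>0\}$.

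It follows that $\Omega_+$ and $\Omega_-$ are both closed, so one of them is $\Omega$. If $\Omega=\Omega_+$, the least value of $\bar w/|x|$ over $\Omega$ is a value of $|\nabla\bar w|$, and hence exceeds $a^*$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T4}.} We claim that either $\liminf w/|x|>a$, or $w(0)=0$ and $\limsup s\le a$. If $N=2$, this follows from Lemmas \ref{alt} and \ref{kato}.

Let $N\ge3$ and $\liminf w/|x|\le a$. By Corollary \ref{grad}(c) and the resulting Harnack inequality for $a+w/|x|$, we have $s\le C_1a$ on a sequence of spheres shrinking to $0$. Here $C_1=C_1(N,p)>1$. Since $a^*/a\to\infty$ as $m\to\infty$, we may assume $C_1a<a^*$. Take an admissible $T$ with $e^{y_*}=C_1a$. The first assertion of Lemma \ref{bar} gives $s\le C_1a$ between the spheres. Part 2 of Lemma \ref{alt} now proves the claim.

In the first case of the claim, Lemmas \ref{alt} and \ref{weak} give (i) or (ii). In the second, Lemma \ref{cvx} gives (iii).\qed

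\subsection{Singularities modelled on a hyperplane. Proof of Theorem \ref{T5}}

Let $m\ge\hat m$. For a convex domain $D$, let $\CS(D)$ be the set of $a$-Lipschitz functions $w\ge0$ that solve \eqref{W} in $\{w>0\}$ and satisfy $\Delta v\ge a^2$ in $\mathcal D'(D)$. This class is closed under locally uniform limits, and the zero set of each member has empty interior. By \eqref{conc}, $\Omega\subset\CS(\R^N)$ in case (iii) of Theorem \ref{T4}.

\begin{lemma}\label{hopf}
If $w\in\CS(B_r)$ and $\{w=0\}=B_r\cap\{x_N=0\}$, then $w=a|x_N|$.
\end{lemma}

\begin{proof}
A blow-up limit $\bar w$ at $0$ vanishes on $\{x_N=0\}$. By Lemma \ref{cvx} it depends only on $x_N$, and it is positive for $x_N\neq0$. If $|\bar w'|<a$ at one point of a half-line, the same is true on the whole half-line. Then $\log\bar w-\int_0^{|\bar w'|}s\,ds/H$ is constant there, which contradicts $\bar w(0)=0$. So $\bar w=a|x_N|$.

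In each half-ball, $a|x_N|-w$ is nonnegative and superharmonic, and it is $o(|x|)$ at $0$. By Hopf's lemma it vanishes.
\end{proof}

Put $P_e=\frac{a^2}2(x\cdot e)^2$ and $\delta(w)=\min_{|e|=1}\|v-P_e\|_{L^\infty(B_1)}$.

\begin{lemma}\label{flat}
There are $\rho,\eps_0\in(0,1)$ such that, if $w\in\CS(B_1)$, $w(0)=0$ and $\delta(w)\le\eps\le\eps_0$, then $\delta(w_\rho)\le\eps/2$.
\end{lemma}

\begin{proof}
Consider a sequence $w_j$ as in the statement, with $\eps_j\to0$ and $e=e_N$. The functions $z_j=(v_j-P_{e_N})/\eps_j$ are subharmonic and satisfy $|z_j|\le1$ and $z_j(0,x_N)\le0$. The inequality $(\partial_Nv_j)^2\le2a^2v_j$ gives $x_N\partial_Nz_j\le z_j$. So $z_j/|x_N|$ is nonincreasing in $|x_N|$, and
\begin{equation}\label{low}
z_j\ge-2|x_N|\quad\text{in }B_{1/2}.
\end{equation}
Off the hyperplane, a subsequence converges locally in $C^2$ to $z=a|x_N|\psi$. Linearizing \eqref{W} gives
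\begin{equation}\label{bes}
\Delta\psi+\frac b{x_N}\partial_N\psi=0,\qquad |\psi|+|x_N||\nabla\psi|\le\frac C{|x_N|}\quad\text{in }B_{3/4}.
\end{equation}

The homogeneous polynomial solutions of this equation that are even in $x_N$ span a dense subspace of $L^2(S^{N-1}_+,x_N^b)$, and different degrees are orthogonal \cite{DX}. Expand $\psi$ in these functions on each half-sphere. Since $b>2$, the bounds in \eqref{bes} show that $\psi$ belongs to this space and that integration by parts produces no boundary terms. Hence a coefficient of degree $k$ is a combination of $r^k$ and $r^{2-N-b-k}$. The bound $C/r$ excludes the second power.

By Bernstein's inequality, the sup norm of a polynomial of degree $k$ on the half-sphere is at most $C(1+k)^C$ times its weighted $L^2$ norm. So on each side $\psi$ extends continuously to $B_{1/4}\cap\{x_N=0\}$, and
$$\psi^\pm=\gamma^\pm+\xi^\pm\cdot x'+O(|x|^2),\qquad x=(x',x_N),$$
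with universal bounds.

In particular $z$ is continuous in $B_{1/4}$ and vanishes on the hyperplane. It is subharmonic, being the $L^1$ limit of the $z_j$. The convergence is uniform in $B_{1/8}$: from above by the mean value inequality, and from below by \eqref{low}. The mean value inequality for $z$ gives $\psi^++\psi^-\ge0$ on the hyperplane, while $z(0,x_N)\le0$ gives $\gamma^\pm\le0$. Thus $\gamma^\pm=0$ and $\xi^-=-\xi^+$, so that
$$z=a\,x_N\,\xi^+\!\cdot x'+O(|x|^3).$$
A rotation of $e_N$ by an angle $O(\eps_j)$ absorbs the quadratic term. Hence $\delta((w_j)_\rho)\le(C\rho+o(1))\eps_j$ with $C$ universal. Fixing $\rho\le1/8$ with $C\rho\le1/4$, we obtain the lemma by contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{T5}.} Let $D=\{L^{-2}|x'|^2+x_N^2<1\}$ with $L>1$, and let $\tilde G(s)=G(\min\{s,a\})$. For each $\tau>0$ there is a solution of
$$\Delta v=\tilde G(|\nabla v|/\sqrt{2v})\ \text{ in }D,\qquad v=\gamma\ \text{ on }\partial D,\qquad \min v=\tau,$$
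with some constant $\gamma$. To see this, take $v\ge\tau$ in $C^1(\overline D)$ and solve $\Delta z=\tilde G(|\nabla v|/\sqrt{2v})$ with $z=0$ on $\partial D$. As $\tilde G$ is bounded, Schauder's theorem applies to the map $v\mapsto z-\min z+\tau$.

Let $d_\Pi$ be the distance to a supporting hyperplane $\Pi$ of $D$. By \eqref{CP}, $\sqrt{2\gamma}-a\,d_\Pi\le w\le\sqrt{2\gamma}$. So $s\le a$ on $\partial D$. An interior maximum with $s>a$ is excluded by \eqref{Bo}, applied with $K=a^2/s^2-1<0$. Thus $w$ solves \eqref{W}. Comparing $v$ with its reflections by means of \eqref{CP}, we see that it is a nondecreasing function of $|x'|$ and of $|x_N|$.

Let $\tau\to0$. We obtain $w\in\CS(D)$ with the same monotonicity, $w(0)=0$, and a constant boundary value $\sqrt{2\gamma}\le a$. Moreover
$$\tfrac12\big(\sqrt{2\gamma}-a(1-|x_N|)\big)_+^2\le v\le\gamma-\frac{a^2\,(1-L^{-2}|x'|^2-x_N^2)}{2(1+nL^{-2})} .$$
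The upper bound at $0$ shows that $\gamma\to a^2/2$ as $L\to\infty$. Hence $v\to P_{e_N}$ uniformly in $B_1$. Fix $L$ large and iterate Lemma \ref{flat}. The successive directions form a Cauchy sequence, so $w_r\to a|x\cdot e|$ with $e$ close to $e_N$. By symmetry $e=e_N$.

By monotonicity, $w>0$ for $x_N\ne0$, and the zero set is either $\{0\}$ or a ball of the hyperplane. In the second case Lemma \ref{hopf} and unique continuation would give $w=a|x_N|$ in $D$, contradicting the boundary condition. So $u=w^{-\alpha}$ is the required solution.\qed

\section{Asymptotics in the plane}

\subsection{The monotonicity formula}

Let $N=2$ and $m>\mu^*(1)$. Let $w$ be a positive solution in a punctured disc, with $c\le s\le a-c$ for some $c>0$. For $0<s<a$ define functions $E>0$ and $B$ of $y$ by
$$\dot E=E\,(K^{-1}-1),\qquad \dot B=E .$$
We use $B$ as a variable. Define $A$, $D$ and $J$ by
$$A'(B)=K^{-2},\qquad D(B)=E\,(K^{-1}-1),\qquad J(B)=A(B)+D(B)-B .$$
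Then
$$J'(B)=\frac{2-2K-\dot K}{K^2}=\frac{2-H'(s)/s}{K^2}>0 .$$
Extend $A$ and $J$ smoothly from the compact interval corresponding to $[c,a-c]$ to all of $\R$, keeping $J'>0$. Extend $D$ by the same relation. Now set
$$\sigma=\log\frac w{sE},\qquad h=e^{-\sigma}x\cdot\nu,\qquad g=e^{-\sigma}x\cdot\nu^\perp,\qquad\Psi=E+B-h,$$
$$\phi=B-\Psi=\frac{x\cdot\nabla w-w}{s\,e^{\sigma}},\qquad
\mathcal F=\int_\Psi^B\big(A(B)-A(z)\big)dz+\int_0^\Psi D(z)\,dz-\frac{g^2}2 .$$
Thus $\phi\equiv0$ exactly when $w$ is homogeneous of degree one. The one-form $\mathcal F\,d\vartheta+\phi g\,d\sigma$ is invariant under the scaling of \eqref{W}.

\begin{theorem}\label{mono}
The function $\mathcal E(r)=\oint_{|x|=r}(\mathcal F\,d\vartheta+\phi g\,d\sigma)$ is nonincreasing. For $r_1<r_2$,
$$\mathcal E(r_1)-\mathcal E(r_2)=\int_{r_1<|x|<r_2}\big(J(B)-J(\Psi)\big)(B-\Psi)\,K|\nabla\sigma|^2\,dx .$$
\end{theorem}

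\begin{proof}
Since $d\sigma=d\ell-dy/K$, identity \eqref{CR} reads $\nabla\vartheta=K(\nabla\sigma)^\perp$. So $d\sigma\wedge d\vartheta=K|\nabla\sigma|^2dx$. Where $\nabla\sigma\ne0$, the pair $(\sigma,\vartheta)$ is a system of local coordinates, and $x_\vartheta=K^{-1}x_\sigma^\perp$.

Because $dB/K=dE+dB$, we have
$$e^{-\sigma}\nu\cdot dx=E\,d\ell=E\,d\sigma+\frac{dB}K=E\,d\sigma+d(E+B).$$
Hence $dh=(E-h)\,d\sigma+g\,d\vartheta+d(E+B)$, that is,
$$\Psi_\sigma=\phi,\qquad\Psi_\vartheta=-g .$$
Next,
$$g_\vartheta=e^{-\sigma}\nu^\perp\!\cdot x_\vartheta-h=K^{-1}e^{-\sigma}\nu\cdot x_\sigma-h=\frac EK+\frac{B_\sigma}{K^2}-h .$$
As $h=E+\phi$, this is
\begin{equation}\label{hod}
\Psi_{\vartheta\vartheta}+A(B)_\sigma+D(B)-\phi=0 .
\end{equation}
In these variables the angular part of the equation is linear. Multiply \eqref{hod} by $\phi=\Psi_\sigma=B-\Psi$, and use
\begin{align*}
\phi\,\Psi_{\vartheta\vartheta}&=-(\phi g)_\vartheta-\tfrac12(g^2)_\sigma,\\
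\phi\,A(B)_\sigma&=\partial_\sigma\!\int_\Psi^B\big(A(B)-A(z)\big)dz+\big(A(B)-A(\Psi)\big)\phi,\\
\phi\,D(B)&=\partial_\sigma\!\int_0^\Psi D(z)\,dz+\big(D(B)-D(\Psi)\big)\phi .
\end{align*}
We obtain $\mathcal F_\sigma-(\phi g)_\vartheta=-(J(B)-J(\Psi))\phi$. Equivalently,
$$d(\mathcal F\,d\vartheta+\phi g\,d\sigma)=-\big(J(B)-J(\Psi)\big)\phi\;d\sigma\wedge d\vartheta .$$
Both sides are continuous, and both vanish in the interior of $\{\nabla\sigma=0\}$. So the identity holds everywhere, and Stokes' theorem concludes the proof.
\end{proof}

\subsection{Separable solutions}

\begin{lemma}\label{sep}
Let $m\ge\hat m$. Up to rotations there are finitely many solutions $w=rf(\theta)$ with $f>0$ and $s<a$. Apart from $f=s_2$, each has least period $2\pi/k$ with $k\ge3$. Every $k\ge3$ with $k^2<-\dot K(s_2)=\frac{p-1}{p+1}(pX_2^{p-1}-\alpha^2)$ occurs.
\end{lemma}

\begin{proof}
The equation is $f(f''+f)=H(s)$, with $s^2=f^2+f'^2$. It gives $y'=Kf'/f$, so $R=sE/f$ is constant, and $f'/f=\pm\sqrt{R^2-E^2}/E$. On $(0,a)$ the function $E$ has a single critical point, a minimum at $s_2$, and it tends to $\infty$ at both ends. So each $R>E(s_2)$ gives one periodic orbit, of period
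$$\Pi=2\int_{\{E<R\}}\frac{E\,dy}{K\sqrt{R^2-E^2}} .$$
We have $E\,dy/K=dE/(1-K)$, with $K\to\infty$ at one end and $K\to0$ at the other. Hence $\Pi\to\pi$ as $R\to\infty$. Linearization shows that $\Pi\to2\pi(-\dot K(s_2))^{-1/2}$ as $R\to E(s_2)$. The intermediate value theorem gives the existence statement.

Differentiate $(f^2/2)''+2f^2=G(s)$. For $z=ff'$ we get
$$z''+\big(4-sKG'(s)f^{-2}\big)z=0 .$$
Since $G'<0$, Sturm's theorem gives $\Pi<\pi$, so $k\ge3$. Finally, $\Pi$ is a positive analytic function of $\max f\in[s_2,a)$, including at the nondegenerate centre $s_2$, and it tends to $\pi$ at $a$. So it takes values of the form $2\pi/k$ with $k\ge3$ only finitely many times.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Theorem \ref{T4} we may assume that $w(0)=0$, $\limsup s\le a$ and $\Omega\subset\CS(\R^2)$. The zero set of any $\bar w\in\Omega$ is convex and has empty interior. If it is not $\{0\}$, then Lemma \ref{hopf} and unique continuation show that $\bar w=a|x\cdot e|$ for some unit vector $e$. We call these functions {\it line profiles}.

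\medskip\noindent{\it Step 1: if $\Omega$ contains a line profile, it contains nothing else.} Fix $\eps\le\eps_0$. For all small $r$, the inequality $\delta(w_r)\le\eps$ implies $\delta(w_{\rho r})\le\eps$. Otherwise some element of $\Omega$ would contradict Lemma \ref{flat}. By assumption $\delta(w_r)\le\eps$ for some arbitrarily small $r$. Iterating, we get $\delta(w_{r'})\le\rho^{-2}\eps$ for all $r'\le r$. Hence $\delta(w_r)\to0$.

\medskip\noindent{\it Step 2: otherwise $\Omega$ consists of rotations of one solution from Lemma \ref{sep}.} Each $\bar w\in\Omega$ is positive off $0$. Convexity gives $x\cdot\nabla\bar v\ge\bar v>0$, so $\nabla\bar w\ne0$. Also $|\nabla\bar w|<a$. Indeed, if equality held at a point, the strong maximum principle for \eqref{CR} would give $|\nabla\bar w|\equiv a$, and $\bar w$ would be harmonic. By compactness of $\Omega$, near $0$ we have
$$c|x|\le w\le C|x|,\qquad c\le s\le a-c,\qquad|D^2w|\le C/|x| .$$
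So Theorem \ref{mono} applies, and $\Psi$ and $\mathcal E$ are bounded. Hence $\phi^2|\nabla\sigma|^2$ is integrable near $0$. This integral is scale invariant, so $\phi\nabla\sigma\equiv0$ for every $\bar w\in\Omega$.

For such a limit, $\sigma=\log|x|+O(1)$ is analytic and nonconstant. Therefore $\phi\equiv0$, and $\bar w$ is homogeneous. The claim follows from Lemma \ref{sep}, since $\Omega$ is connected.

\medskip\noindent{\it Step 3: the profile does not rotate.} By Steps 1 and 2, $\Omega$ is a connected set of rotations of one function $rf(\theta)$. Suppose it is not a single point. Then it contains an arc of such rotations. Choose a ray that lies in the maximum direction of a profile interior to this arc. On this ray, $\partial_\theta\bar w$ takes both signs as $\bar w$ varies in $\Omega$, with $\bar w>0$. So $\partial_\theta w$ changes sign infinitely often along the ray. Take it as the positive $x_1$-axis, and put
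$$z(x)=v(x_1,x_2)-v(x_1,-x_2).$$
There are $r_1>r_2>\cdots$ tending to $0$ with $(-1)^i\partial_2z(r_i,0)>0$.

By \eqref{conc}, $G$ is decreasing slightly beyond $a$. So $z$ satisfies \eqref{CP} in a small punctured disc $B_R\setminus\{0\}$, and we may assume $r_1<R/2$. Let $U_i$ be the component of $\{z\ne0\}$ in the upper half-disc that is adjacent to $(r_i,0)$. The function $z$ is continuous and vanishes on the whole diameter. By the maximum principle, $U_i$ contains an arc from $(r_i,0)$ to the outer half-circle. This arc separates the components $U_j$ with $j<i$ from those with $j>i$, among those of sign opposite to $U_i$. So $U_1,U_3,U_5,\dots$ are distinct, and they all meet the circle $|x|=R/2$.

By the theorem of Hartman and Wintner \cite{HW}, near each of its zeros a nontrivial solution of \eqref{CP} is asymptotic, together with its gradient, to a nonzero homogeneous harmonic polynomial. Hence only finitely many components meet that circle. This is a contradiction.

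\medskip
Thus $w_r$ converges. The limits $s_2|x|$, $rf(\theta)$ with $f$ nonconstant, and $a|x\cdot e|$ give respectively (iii) with $X_2$, (iv) with $\omega=f^{-\alpha}$, and (v). The last assertions of the theorem follow from Lemma \ref{sep}.\qed

\section{Appendix}

\begin{lemma}\label{app}
Admissible functions exist in each of the following cases.

\noindent(a) $p<\frac N{N-2}$ and $y_*$ is large.

\noindent(b) $m>\mu^*(1)$ and $a<e^{y_*}<a^*$.

\noindent(c) $m$ is large and $e^{y_*}=2a$. In this case $c$, $\sup(T+|\dot T|)$ and $\sup_{y\ge y_*+1}|\Theta-y|$ are controlled by $N$ and $p$ only.
\end{lemma}

\begin{proof}
In (a) and (b), $K$ and $\dot K$ are bounded on $[y_*,\infty)$, so it suffices to obtain $\inf\mathcal R>0$. Since $\mathcal R$ is affine in $\dot T$, a piecewise $C^1$ function with this property can be smoothed.

(a) On $[y_*,\infty)$ we have $K\ge n+c$ and $\dot K\ge0$. If $0\le T\le1$, then $\eta$ and $\eta+T-1=(K-n+(n-1)T)/n$ are both at least $c/n$. So any $T$ that increases slowly enough from $0$ to $1$ is admissible.

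(b) Take $T=\delta(y-y_*)$ up to the first point $y_\delta$ where $T=K$. As $\delta\to0$, $y_\delta$ decreases to $\log a^*$. On $[y_*,y_\delta]$ we have $\eta\le0$ and $T\le\frac12$, so
$$\mathcal R\ge\tfrac12|\eta|+\tfrac1nT(\dot K-\delta).$$
In a fixed neighbourhood of $\log a^*$ the second term is positive. Outside it, $|\eta|\ge c$ and the second term is $O(\delta)$. So $\mathcal R>0$ for small $\delta$.

Beyond $y_\delta$, define $T=K-n\eta$ with $\eta=\eps(e^{\lambda(y-y_\delta)}-1)$ and $\lambda=2/K(y_\delta)\ge1$. Fix $\bar y>y_\delta$ with $K>1$ at $\bar y$. Choose $\eps$ so small that $\lambda T\ge1$ on $[y_\delta,\bar y]$ and $T(\bar y)>1$. Keep this formula until $T$ returns to $1$. On that interval
$$\mathcal R\ge-\eta+\lambda T(\eta+\eps)\ge\eps .$$
Afterwards put $T=1$. Then $\mathcal R\ge\eta^2$, which is bounded away from zero.

(c) Let $\hat y=y-\frac1{2-q}\log\kappa$, so that $\kappa s^{q-2}=e^{-(2-q)\hat y}$. Since $\alpha^{-1}\le\kappa a^q$, we have $\alpha^{-1}s^{-2}\le\frac12\kappa s^{q-2}$ for $s\ge2a$. Hence there is $\hat y_0=\hat y_0(N,p)$ with the following property. Where $s\ge2a$ and $\hat y\le\hat y_0$, the function $-K$ is large and $|\dot K|\le C|K|$. There any $T\in[0,1]$ with $|\dot T|\le2$ satisfies \eqref{adm} with $c=1$.

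As $m\to\infty$, $K$ converges to $K_\infty=\alpha+1-e^{-(2-q)\hat y}$ in $C^1([\hat y_0-1,\infty))$. Apply construction (b) to $K_\infty$, starting at $\hat y_0-1$, and use the result on $[\hat y_0,\infty)$. It satisfies \eqref{adm} there, uniformly for large $m$. On the remaining interval, let $T$ rise from $0$ to $1$ over the first unit of length, stay equal to $1$, and descend to the required value over the last unit. This gives the stated bounds.
\end{proof}

\end{document}
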